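\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\renewcommand{\d}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\1}{\mathbf 1}
\newcommand{\F}{\mathscr F}
\newcommand{\mc}{\mathcal}
\newcommand{\vep}{\varepsilon}
\newcommand{\lv}{\Lambda_\varepsilon}
\newcommand{\cc}{{}^\circ}
\newcommand{\s}{\mathfrak s}
\newcommand{\wt}{\widetilde}
\newcommand{\defeq}{\stackrel{\rm def}{=}}

\title{\bf Non-uniqueness for the martingale problem of the two-dimensional stochastic heat equation at criticality}
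\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the semimartingale characteristics of the two-dimensional stochastic heat equation at criticality do not determine its law. For each value of the coupling parameter, we construct uncountably many continuous measure-valued processes with the same initial condition that satisfy the weak form of the equation, the conditional second-moment formula of the delta-Bose gas, and the covariation formulas of Chen and Nakashima. Their total masses have power tails of any prescribed index slightly above two. Each process evolves by the critical stochastic heat flow outside a fixed closed set of times of Lebesgue measure zero, and has no quadratic variation on that set. This answers a question of Chen in the negative.\medskip

\noindent\emph{Keywords:} Stochastic heat flow; martingale problems; non-uniqueness; additive functionals; delta-Bose gas.\smallskip

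\noindent\emph{Mathematics Subject Classification (2020):} 60H15, 60G57, 60G44, 60J55.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}
By the Kallianpur--Robbins law \cite{KR}, the time that a planar Brownian motion spends in a small disc is asymptotically exponential after normalization. The exponential moments of such additive functionals therefore have a critical parameter, and Chen \cite{C:Add} studies their asymptotics at and above it. Much of the interest in the critical case comes from the {\bf two-dimensional stochastic heat equation at criticality}, which Bertini and Cancrini \cite{BC} introduced through the approximations
\begin{align}\label{SHE}
\partial_tu=\tfrac12\Delta u+\lv^{1/2}\,u\,(\varrho_\vep*\xi),\qquad \lv\defeq\frac{2\pi}{\log\vep^{-1}}+\frac{2\pi\lambda}{\log^2\vep^{-1}}.
\end{align}
Here $\xi$ is space-time white noise, $\lambda\in\R$, and $\varrho_\vep(x)=\vep^{-2}\varrho(x/\vep)$ for a smooth, even probability density $\varrho$ supported in the unit disc. With $R_\vep\defeq\varrho_\vep*\varrho_\vep$ and independent Brownian motions $W^1,W^2$, the second moments of \eqref{SHE} evolve by the Feynman--Kac semigroup
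\begin{align}\label{def:Qvep}
Q^\vep_tF(z_1,z_2)\defeq\E_{z_1,z_2}\Big[\exp\Big\{\lv\int_0^tR_\vep(W^1_s-W^2_s)\d s\Big\}F(W^1_t,W^2_t)\Big].
\end{align}
As $\vep\to0$, this semigroup converges to that of the two-body delta-Bose gas, which has a parameter $\beta>0$. The equation itself converges to the {\bf critical stochastic heat flow} (SHF). Caravenna, Sun and Zygouras \cite{CSZ} constructed the SHF from directed polymers. Tsai \cite{Tsai} proved the convergence of \eqref{SHE}, and characterized the SHF among continuous flows with independent increments by its first four moments.

A basic question is whether the limit can also be characterized by an equation. In one dimension the stochastic heat equation has a well-posed martingale problem, which is a standard way to identify scaling limits \cite{BG}. In two dimensions, Nakashima \cite{Nak} and Chen \cite{C:SHE} showed that the SHF solves the heat equation driven by an orthogonal martingale measure, and they described its covariation. Nakashima's description is a renormalized square of the solution. As he points out, it does not involve $\beta$ and so cannot determine the law. Chen's description, which grew out of the asymptotic recursions in \cite{C:Add}, is an exact formula that does involve $\beta$ and fixes the second moments. He asks in \cite[Section~1.1]{C:SHE} whether the resulting martingale problem determines the law. Uniqueness is also listed as open in \cite[Section~10]{CSZ:notes}.

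Our goal is to show that uniqueness fails, even when all these descriptions are imposed together. The main theorems are as follows.
\begin{itemize}
\item Theorem~\ref{thm:main} gives, for every $\alpha$ in an interval $(2,\alpha_0)$, a continuous solution $X$ such that
\[
\P(X_t(\R^2)>y)\asymp y^{-\alpha}\quad\mbox{as }y\to\infty,\mbox{ for every }t>0.
\]
The SHF has finite moments of all orders, so these are uncountably many new solutions. Each evolves exactly by the SHF outside a deterministic closed null set of times, and has absolutely continuous quadratic variation.
\item Theorem~\ref{thm:approx} gives the estimates behind the construction. It concerns jump processes that have exactly the same drift and predictable covariation as \eqref{SHE}. Their jumps vanish as $\vep\to0$, and their masses have bounded moments of an order greater than two. Nevertheless, they do not converge to the SHF.
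\end{itemize}
There is no conflict with \cite{Tsai}: our solutions have infinite third moments.

The construction rests on the following heuristic. A small mass $h$ placed at scale $\vep$ is multiplied, by time one, by a random factor $V$ with mean one. For $\alpha>2$, the moment $\E[V^\alpha]$ diverges like a power of $\log\vep^{-1}$. If such masses arrive with intensity $h^{-1-\alpha}\d h/\E[V^\alpha]$, then they disappear in the limit, while the products $hV$ keep the intensity $y^{-1-\alpha}\d y$. We let these arrivals replace the Gaussian noise on a thin set of times, in such a way that the covariation is unchanged. The difficulty is that each arrival triggers others at all scales. We must show that these interactions do not destroy the power tail.

Several ideas come from earlier work. We compare two processes by interpolating against a dual equation, as in Mytnik's approximate duality \cite{Myt} and Tsai's Lindeberg argument \cite{Tsai}. The use of a heavy tail to select a limit was suggested by the fixed points of the smoothing transformation \cite{DL}. That a null set of times can matter is familiar from Tsirelson's theory of black noises \cite{Tsi}, of which the SHF is an example \cite{GT}. Our logarithmic moment bounds are crude versions, uniform in $\vep$, of the bounds of Liu and Zygouras \cite{LZ} for the SHF.

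Our solutions are subsequential limits. We do not prove that they are Markov, and we do not determine the best value of $\alpha_0$ or the additional conditions that restore uniqueness.\medskip

\noindent{\bf Remainder of this paper.} Section~\ref{sec:main} states the theorems and the construction. Section~\ref{sec:flow} proves estimates for \eqref{SHE}, Section~\ref{sec:jump} applies them to the jump processes, and Section~\ref{sec:limit} passes to the limit.\medskip

\noindent{\bf Frequently used notation.} $P_t$ is the semigroup of planar Brownian motion and $p_t$ is its kernel. For a measure $\eta$, we write $\eta(f)=\int f\d\eta$ and $\eta P_t=\eta*p_t$, and we identify measures with their densities. $B(x,r)$ is a closed disc, $\|\cdot\|$ is the norm of $L^2(\R^2)$, and $\|\cdot\|_p$ is the norm of $L^p(\P)$. For a measure $\mu$ on $\R_+\times\R^2$, both $\mu(I)$ and $\mu(\d t)$ refer to its time marginal. We set
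\[
L(t)\defeq1+\log^+\frac1{t\vee\vep^2},\qquad t\geq0.
\]
Given a horizon $T$ and a mesh $\delta\in(0,T]$, we write $I_k=[k\delta,(k+1)\delta]$, and $\sum_k$ runs over $0\leq k<T/\delta$. Constants $c,C>0$ may depend on $\varrho,\lambda,T$, the moment exponents and the fixed initial condition $\nu$. {\bf They never depend on $\vep$, and all estimates are for sufficiently small $\vep$.}

\section{Statement of main theorems}\label{sec:main}
{\bf Throughout, $\nu$ is a nonzero, nonnegative, continuous function on $\R^2$ with compact support.}

\subsection{The martingale problem}
The solution of \eqref{SHE} started from a finite measure $\eta$ at time $s$ is the measure $\eta Z^\vep_{s,t}:f\mapsto\eta(Z^\vep_{s,t}f)$, where
\begin{align}\label{FK}
\begin{split}
Z^\vep_{s,t}f(x)&\defeq\E^W_{s,x}[\mc E_{s,t}(W)f(W_t)],\\
\mc E_{s,t}(W)&\defeq\exp\Big\{\lv^{1/2}\int_s^t\!\!\int\varrho_\vep(W_r-y)\xi(\d r,\d y)-\tfrac12\lv R_\vep(0)(t-s)\Big\}.
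\end{split}
\end{align}
For $\beta>0$, define
\begin{align*}
\s(t)&\defeq4\pi\int_0^\infty\frac{\beta^ut^{u-1}}{\Gamma(u)}\d u,\\
D_t(x;z_1,z_2)&\defeq\int_0^t\!\!\int\s(t-a)p_{(t-a)/2}(x-y)p_a(y-z_1)p_a(y-z_2)\d y\d a.
\end{align*}
On bounded intervals, $\s$ is integrable and $t\s(t)$ is bounded. We use two known results on the limit $\vep\to0$.
\begin{itemize}
\item[(K1)] \cite{AGHH,BC,GQT} For some $\beta=\beta(\varrho,\lambda)$, the operators $Q^\vep_t$ converge strongly on $L^2(\R^4)$ to the strongly continuous semigroup
\begin{align}\label{def:Q}
Q_tF(z)=P_t^{\otimes2}F(z)+\int_0^t\!\!\int D_r(x;z)P_{t-r}^{\otimes2}F(x,x)\d x\d r.
\end{align}
As $\lambda$ ranges over $\R$, $\beta$ ranges over $(0,\infty)$.
\item[(K2)] \cite{Tsai} The measures $\d x\,Z^\vep_{s,t}(x,\d y)$ converge in law to the SHF $Z_{s,t}(\d x,\d y)$, as vaguely continuous processes in $(s,t)$.
\end{itemize}
For a function $\eta$, we write $\eta Z_{s,t}(f)=\int\eta(x)f(y)Z_{s,t}(\d x,\d y)$.

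\begin{defi}\label{def:MP}
Let $\{\F_t\}$ satisfy the usual conditions. Let $X$ be a continuous adapted process of finite nonnegative measures on $\R^2$ with $X_0=\nu$. Let $\mu$ be an adapted random measure on $\R_+\times\R^2$ with $\E[\mu([0,t])]<\infty$ for all $t$. We say that $(X,\mu)$ solves the {\bf martingale problem} if the following conditions hold.
\begin{itemize}
\item[(M1)] For $f\in C_c^\infty(\R^2)$, $M_t(f)\defeq X_t(f)-\nu(f)-\int_0^tX_s(\frac12\Delta f)\d s$ is a continuous square-integrable martingale with $\langle M(f)\rangle_t=\int_0^t\!\int f^2\d\mu$. We write $M(\d s,\d x)$ for the associated orthogonal martingale measure.
\item[(M2)] For $s\leq t$ and $f\in C_c(\R^2)$, $\E[X_t(f)^2|\F_s]=X_s^{\otimes2}(Q_{t-s}f^{\otimes2})$.
\item[(M3)] For bounded Borel $f(t,x)$, set $D^f_{s,t}(z)\defeq\int f(t,x)D_{t-s}(x;z)\d x$. Then for $T>0$,
\begin{align}\label{Chen}
\int_0^T\!\!\int f\d\mu=\int_0^T\nu^{\otimes2}(D^f_{0,t})\d t+2\int_0^T\!\Big(\int_0^t\!\!\int X_s\big(D^f_{s,t}(x,\cdot)\big)M(\d s,\d x)\Big)\d t.
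\end{align}
The same holds with the $\d t$-integral taken inside the stochastic integral.
\item[(M4)] For $f\in C_b(\R^2)$, in probability and locally uniformly in $t$,
\[
\int_0^t\!\!\int f^2\d\mu=\lim_{a\to0}\frac{4\pi}{\log a^{-1}}\int_0^t\!\!\int f(y)^2X_sP_a(y)^2\d y\d s.
\]
\end{itemize}
\end{defi}

Conditions (M1) and \eqref{Chen} are Chen's formulation \cite{C:SHE}. Conditions (M1) and (M4) are Nakashima's \cite{Nak}.

The exceptional set of times is $\mc C\defeq\bigcap_n\mc C_n$, where
\[
\mc C_n\defeq\big\{t\geq0;\mbox{ the fractional part of }2^{4^k-1}t\mbox{ is at most }1/2\mbox{ for }1\leq k\leq n\big\}.
\]
Up to endpoints, $\mc C_n$ consists of the times whose binary digits in positions $4,4^2,\dots,4^n$ vanish. Hence $\mc C$ is closed and has Lebesgue measure zero.

\begin{thm}[First main theorem]\label{thm:main}
There exists $\alpha_0=\alpha_0(\varrho,\lambda)\in(2,3)$ with the following property. For every $\nu$ and $\alpha\in(2,\alpha_0)$, the martingale problem has a solution $(X,\mu)$ such that:\smallskip

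\noindent{\rm(1$\cc$)} For every $T>0$, there are $c,C>0$ with $cy^{-\alpha}\leq\P(X_T(\1)>y)\leq Cy^{-\alpha}$ for all $y\geq1$.\smallskip

\noindent{\rm(2$\cc$)} The same probability space carries an adapted SHF $Z$, with $Z_{s,\cdot}$ independent of $\F_s$, such that whenever $[s,t]\cap\mc C=\varnothing$ and $f\in C_c(\R^2)$,
\[
X_t(f)=\lim_{a\to0}(X_sP_a)Z_{s,t}(f)\quad\mbox{in }L^2(\P).
\]

\noindent{\rm(3$\cc$)} Almost surely, $\mu(\d t)$ is absolutely continuous. In particular, $\mu(\mc C)=0$.
\end{thm}

By (1$\cc$), different values of $\alpha$ give different laws at every positive time. The proof also shows that $\nu Z_{0,t}$ is a solution whose total mass has all moments.

\subsection{Approximation by heavy-tailed jumps}\label{sec:construction}
For a process $X$ of finite measures, set
\begin{align}\label{def:mu}
\mu(\d t,\d x)\defeq\lv(X_t*\varrho_\vep)(x)^2\d x\d t,\qquad X^x_t(\d y)\defeq\frac{\varrho_\vep(y-x)X_t(\d y)}{(X_t*\varrho_\vep)(x)}.
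\end{align}
For $\mu$-almost every $(t,x)$, $X^x_t$ is a probability measure on $B(x,\vep)$. If $X$ solves \eqref{SHE}, then $M(f)$, defined as in (M1), is a martingale with predictable quadratic variation
\begin{align}\label{bracket}
\langle M(f)\rangle_t=\int_0^t\!\!\int X^x_r(f)^2\mu(\d r,\d x).
\end{align}
We now construct a jump process with the same property.

Fix $\alpha\in(2,3)$. Let $n$ be the largest integer with $4^n\leq\log\vep^{-1}$, and set $g\defeq2^n\1_{\mc C_n}$. The average of $g$ over a dyadic interval of length $2^{-j}$ is either $0$ or $2^{\#\{1\leq k\leq n;\,4^k\leq j\}}$. It is the latter for the interval starting at $0$. Hence, for all intervals $I$ and all $t>0$,
\begin{align}\label{g}
g\leq CL(0)^{1/2},\qquad\int_Ig\leq C|I|L(|I|)^{1/2},\qquad\int_0^tg\geq t/2.
\end{align}
Define $A$, $h_0$ and a probability measure $\Pi$ by
\begin{align}\label{def:Pi}
A\defeq\E[(Z^\vep_{0,1}\1(0))^\alpha],\qquad h_0^{\alpha-2}\defeq\frac{2^n}{A},\qquad\Pi((h,\infty))\defeq\Big(\frac{h_0}{h}\Big)^{\alpha-2}\quad(h\geq h_0).
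\end{align}
The process $X^\vep$ starts from $\nu$. With $\mu^\vep$ given by \eqref{def:mu}, it evolves as follows.
\begin{itemize}
\item Outside $\mc C_n$, it solves \eqref{SHE}.
\item On $\mc C_n$, it jumps from $X$ to $X+hX^x$ at rate $\mu^\vep(\d t,\d x)h^{-2}\Pi(\d h)$. Between jumps it solves
\[
\partial_tX=\tfrac12\Delta X-\lv\Big(\int h^{-1}\Pi(\d h)\Big)(R_\vep*X)X,
\]
where the last term is the compensator of the jumps.
\end{itemize}

The last equation has a unique nonnegative mild solution, whose mass decreases. The total jump rate is at most a constant, depending on $\vep$, times $X^\vep_t(\1)^2$. The total mass is a nonnegative local martingale up to the explosion time, so it stays bounded and there is no explosion. Since $\Pi$ is a probability measure, \eqref{bracket} holds for $X^\vep$, and Gr\"onwall's lemma gives square integrability. By \eqref{bracket}, the second moments of $X^\vep$ solve the same linear equation with bounded potential as those of \eqref{SHE}. Thus
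\begin{align}\label{2mom}
\E[(X^\vep_t)^{\otimes2}(F)|\F_s]=(X^\vep_s)^{\otimes2}(Q^\vep_{t-s}F).
\end{align}

For $x\geq0$ and $y>0$, set
\[
\Phi_y(x)\defeq\frac{x^2}{y^2+x},\qquad\psi(x)\defeq\frac{x^2}2-x+1-\e^{-x}.
\]
The function $\Phi_y$ is increasing and convex, with $\Phi_y(x)\geq x/2$ for $x\geq y^2$. Also, $\psi(x)\asymp x^2\wedge x^3$.

\begin{thm}[Second main theorem]\label{thm:approx}
{\rm(1$\cc$)} For $\alpha\in(2,3)$, $0<\delta\leq T$ and $y>0$,
\begin{align}\label{upper}
\sum_k\E\Big[\Phi_y\Big(\sup_{t\in I_k}|X^\vep_t(\1)-X^\vep_{k\delta}(\1)|^2\Big)+\Phi_y(\mu^\vep(I_k))\Big]\leq C\big(y^{2-\alpha}L(\delta)^{1-\alpha}+y^{-2}\delta^{1/4}\big).
\end{align}
{\rm(2$\cc$)} There exists $\alpha_0=\alpha_0(\varrho,\lambda)\in(2,3)$ with the following property. For $\alpha\in(2,\alpha_0)$ and $T>0$, there are $c,\theta_0>0$ such that, for all small $\vep$,
\begin{align}\label{lower}
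\E[\psi(\theta X^\vep_T(\1))]\geq c\,\theta^\alpha,\qquad0<\theta\leq\theta_0.
\end{align}
\end{thm}

\begin{prop}\label{prop:limit}
Let $\alpha\in(2,3)$. Along some sequence $\vep\to0$, $(X^\vep,\mu^\vep,Z^\vep)$ converges in law to a triple $(X,\mu,Z)$. The pair $(X,\mu)$ solves the martingale problem, and {\rm(2$\cc$)} and {\rm(3$\cc$)} of Theorem~\ref{thm:main} hold.
\end{prop}

These two results are proved in Sections~\ref{sec:jump} and~\ref{sec:limit}.

\begin{proof}[End of the proof of Theorem~\ref{thm:main}]
Take the limit from Proposition~\ref{prop:limit}. Only (1$\cc$) remains. With $\delta=T$, \eqref{upper} gives $\P(X^\vep_T(\1)>y)\leq Cy^{-\alpha}$ for all $y>0$. This bound passes to the limit. It also makes $X^\vep_T(\1)^2$ uniformly integrable, so \eqref{lower} passes to the limit as well:
\[
c\,\theta^\alpha\leq\int_0^\infty\psi'(x)\,\P(X_T(\1)>x/\theta)\d x.
\]
Since $0\leq\psi'(x)\leq x\wedge x^2$, the integral outside $[\gamma,1/\gamma]$ is at most $C\theta^\alpha(\gamma^{3-\alpha}+\gamma^{\alpha-2})$. For a small fixed $\gamma$, it follows that $\P(X_T(\1)>\gamma/\theta)\geq c'\theta^\alpha$ for all $\theta\leq\theta_0$.
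\end{proof}

\section{Moment estimates for the mollified flow}\label{sec:flow}
In Sections~\ref{sec:flow} and~\ref{sec:jump}, we drop the superscript $\vep$ from $Z^\vep$, $X^\vep$ and $\mu^\vep$.

We use two martingale inequalities, in which $\Phi$ is either $\Phi_y$ or $x^q$ with $q\geq1$. Their constants do not depend on $y$. The {\bf BDG inequality} states that $\E[\Phi(\sup_t\|H_t-H_0\|^2)]\asymp\E[\Phi(\langle H\rangle_\infty)]$ for continuous martingales $H$ in a Hilbert space \cite{DM,KS}. The {\bf Garsia--Neveu lemma} \cite[Chapter~VI]{DM} concerns a continuous adapted increasing process $U$ with $U_0=0$ and a random variable $\zeta\geq0$. It states that if $\E[U_\infty-U_\tau|\F_\tau]\leq\E[\zeta|\F_\tau]$ for all stopping times $\tau$, then $\E[\Phi(U_\infty)]\leq C\E[\Phi(\zeta)]$.

Under \eqref{bracket}, the total mass is a martingale with bracket $\mu([0,t])$. Moreover, since $\|p_a\|^2=1/(4\pi a)$,
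\begin{align}\label{Hilbert}
H_r=X_rP_{t-r}\quad(r<t)\quad\mbox{is an $L^2(\R^2)$-valued martingale with}\quad\d\langle H\rangle_r\leq\frac{\mu(\d r)}{4\pi(t-r)}.
\end{align}

\subsection{Exponential moments of the additive functional}
Set $v_t(z)\defeq\E_0[\exp\{\lv\int_0^tR_\vep(z+\sqrt2W_s)\d s\}]$. The next lemma is a crude but uniform counterpart of the asymptotics in \cite[Section~4.4]{C:Add}.

\begin{lem}\label{lem:v}
For $|z|\leq2\vep$ and $0\leq t\leq T$, we have $c/L(t)\leq\lv v_t(z)\leq C/L(t)$.
\end{lem}
\begin{proof}
The Green's function of $\Delta$ is $\mc G_q(z)=(2\pi)^{-1}K_0(\sqrt q|z|)$, and $K_0(x)=\log x^{-1}+O(1)$ for $x\leq4$. Hence, uniformly in $1\leq q\leq\vep^{-2}$ and $|z|\leq2\vep$,
\[
\lv\,\mc G_q*R_\vep(z)=1-\lv\Big(\frac{\log q}{4\pi}+O(1)\Big).
\]
The function $\hat v_q=\int_0^\infty q\e^{-qt}v_t\d t$ is the sum of the Neumann series for $\hat v_q=1+\lv\mc G_q*(R_\vep\hat v_q)$, and $R_\vep$ is supported in $B(0,2\vep)$. Comparison with geometric series gives $q_0\geq2$ such that
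\[
\lv\hat v_q(z)\asymp1/\log q,\qquad q_0\leq q\leq\vep^{-2},\quad|z|\leq2\vep.
\]
Since $v_t$ increases with $t$, for $q\geq q_0$ we have
\[
\hat v_q-(q/q_0)\e^{-(q-q_0)t}\hat v_{q_0}\leq v_t\leq\e^{qt}\hat v_q.
\]
The choice $q=q_0\vee(t\vee\vep^2)^{-1}$ proves the upper bound. The choice $q=t^{-2}$ proves the lower bound for $\vep\leq t\leq t_0$, where $t_0$ is a small constant. For $t>t_0$, use monotonicity. For $t<\vep$, use $v_t\geq1$ and $\lv\asymp1/L(t)$.
\end{proof}

For a finite measure $\eta$, define $\mc I_t(\eta)\defeq\int_0^t\|(\eta P_a)*\varrho_\vep\|^2\d a$.

\begin{lem}\label{lem:2body}
Start either \eqref{SHE} or the jump process from $\eta$ at time $s$. For $t\leq T$, the following bounds hold with constants independent of $\eta$ and $s$.\smallskip

\noindent{\rm(1$\cc$)} $\E[\mu([s,s+t])]\leq C\mc I_t(\eta)/L(t)$ and $\E[\mu([s,s+2t])]\geq c\,\mc I_t(\eta)/L(t)$.\smallskip

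\noindent{\rm(2$\cc$)} $\E[\int_s^{s+t}g(r)\mu(\d r)]\leq CL(t)^{1/2}\,\E[\mu([s,s+2t])]$.\smallskip

\noindent{\rm(3$\cc$)} If $s=0$ and $\eta=\nu$, then $c\,\d t/L(t)\leq\E[\mu(\d t)]\leq C\d t$ on $[0,T]$.
\end{lem}
\begin{proof}
Let $k_a(z)=\iint p_{2a}(x-y-z)\eta(\d x)\eta(\d y)$, so that $\int k_aR_\vep=\|(\eta P_a)*\varrho_\vep\|^2$. By \eqref{2mom} and Duhamel's formula,
\[
\E[\mu([s,s+t])]=\iint(v_t(x-y)-1)\eta(\d x)\eta(\d y)=\lv\int_0^t\!\!\int k_a(z)R_\vep(z)v_{t-a}(z)\d z\d a.
\]
Lemma~\ref{lem:v} now gives (1$\cc$).

Let $v(\d r,z)$ be the Stieltjes measure of $r\mapsto v_r(z)$, including a unit atom at $0$. The last display says that $\E[\mu(s+\d t)]$ is the image of $\lv k_a(z)R_\vep(z)v(\d r,z)\d z\d a$ under $t=a+r$. If $\eta=\nu$, then $c\leq k_a(z)\leq C$ for $a\leq T$ and $|z|\leq2\vep$. This proves (3$\cc$). In view of (1$\cc$), it also reduces (2$\cc$) to the bound
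\begin{align}\label{gv}
\lv\int_{[0,t]}g(s'+r)v(\d r,z)\leq CL(t)^{-1/2},\qquad s'\geq0,\quad|z|\leq2\vep.
\end{align}

To prove \eqref{gv}, put $\mathsf H=\Delta+\lv R_\vep$ and $\bar v(r)=\int R_\vep v_r$. Then $\partial_rv_r=\lv\e^{r\mathsf H}R_\vep$ and $\bar v'(r)=\lv\langle R_\vep,\e^{r\mathsf H}R_\vep\rangle$. Since $\hat v_{q_0}$ is bounded on $B(0,2\vep)$, the spectral measure of $R_\vep$ is carried by $(-\infty,q_0]$. Thus $\e^{-q_0r}\bar v'(r)$ is nonincreasing. Since $\vep^2\lv R_\vep\leq C$, for $|z|,|z'|\leq2\vep$ we have
\[
\e^{\vep^2\mathsf H}(z,y)\leq Cp_{2\vep^2}(z-y)\leq Cp_{4\vep^2}(z'-y)\leq C\e^{2\vep^2\mathsf H}(z',y).
\]
Hence, if $\rho=2^j\vep^2\leq t$ with $j\geq0$, and $r\in[\rho,2\rho]$, then
\[
\partial_rv_r(z)\leq C\bar v'(r+\vep^2)\leq C\big(\bar v(\rho)-\bar v(\rho/2)\big)/\rho.
\]
By \eqref{g} and Lemma~\ref{lem:v}, the left-hand side of \eqref{gv} is at most
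\[
CL(0)^{-1/2}+C\lv\sum_\rho L(\rho)^{1/2}\big(\bar v(\rho)-\bar v(\rho/2)\big).
\]
For each $i\geq0$, the terms with $2^iL(t)\leq L(\rho)<2^{i+1}L(t)$ contribute at most $C(2^iL(t))^{-1/2}$, by telescoping and Lemma~\ref{lem:v}. Summing over $i$ proves \eqref{gv}.
\end{proof}

\subsection{Higher moments of the quadratic variation}
In this subsection, $u$ solves \eqref{SHE} from a finite measure $\eta$, except that the noise is switched off before a fixed time $a_0\geq0$. We write $m_t=u_t(\1)$, and $\mu$ vanishes before $a_0$.

\begin{lem}\label{lem:R}
Let $p>2$ and $\sigma=\frac12+\frac1p$. Uniformly in $\eta$, $a_0$ and $0<\delta\leq s\leq T$,
\[
\|\mu([s,s+\delta])\|_{p/2}\leq\frac C{L(s)}\Big(\frac\delta s\Big)^\sigma\|m_s\|_p^2.
\]
\end{lem}
\begin{proof}
Note that $2/p<\sigma<1$. Fix $t\leq1$ and set
\[
\Theta=\sup\big\{(s/\delta)^\sigma\|\mu([s,s+\delta])\|_{p/2};\ 0<\delta\leq s,\ s+\delta\leq t\big\}.
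\]
Since $\mu(\d r)\leq\lv\|R_\vep\|_\infty m_r^2\d r$, the martingale $m$ has all moments and $\Theta<\infty$.

Take $I=[s,s+\delta]$ as in the supremum. Let $0<a\leq\delta$, let $[r_0,r_1]\subset I$ have length at most $a/2$, and put $t'=r_0+a$. On $[r_0,r_1]$ we have $\|u_rP_a\|\leq\|u_rP_{t'-r}\|$. Apply the BDG inequality and \eqref{Hilbert} to $u_rP_{t'-r}$ on $[s/2,r_1]$. Its initial squared norm is at most $m_{s/2}^2/s$. For $j\geq0$, the part of $[s/2,r_1]$ where $2^{j-1}a\leq t'-r\leq2^ja$ is a union of at most three intervals allowed in the definition of $\Theta$. Therefore,
\begin{align*}
\Big\|\sup_{r_0\leq r\leq r_1}\|u_rP_a\|^2\Big\|_{p/2}&\leq\frac Cs\|m_{t/2}\|_p^2+C\Theta\sum_{j\geq0}\frac{(2^ja/s)^\sigma}{2^ja}\\
&\leq C(\|m_{t/2}\|_p^2+\Theta)\,a^{\sigma-1}s^{-\sigma}.
\end{align*}
Taking the supremum over all of $I$ costs a factor $C(\delta/a)^{2/p}$. Integrating over $a\in(0,\delta]$ and using $\sigma>2/p$, we get
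\[
\Big\|\sup_{r\in I}\mc I_\delta(u_r)\Big\|_{p/2}\leq C(\|m_{t/2}\|_p^2+\Theta)(\delta/s)^\sigma.
\]

Switching the noise off only lowers second moments. So the upper bound in Lemma~\ref{lem:2body} (1$\cc$) applies at every stopping time in $I$, and the Garsia--Neveu lemma gives
\[
\Theta\leq\frac C{L(t)}(\|m_{t/2}\|_p^2+\Theta).
\]
There is a constant $s_*>0$ such that $C/L(t)\leq1/2$ for $t\leq2s_*$ and small $\vep$. Taking $t=2s$ proves the lemma for $s\leq s_*$.

For $s>s_*$ and $\delta\leq s_*$, apply this case conditionally on $\F_{s-s_*}$. The BDG inequality then gives $\|m_{s+s_*}\|_p\leq C\|m_s\|_p$. Longer intervals can therefore be split into boundedly many pieces.
\end{proof}

\begin{cor}\label{cor:mom}
Let $p>2$.\smallskip

\noindent{\rm(1$\cc$)} For $s\leq T$, $\|m_{2s}\|_p\leq C\|m_s\|_p$.\smallskip

\noindent{\rm(2$\cc$)} There is $b_p=b_p(\varrho,\lambda)>0$ such that $\|P_aZ_{0,t}\1(x)\|_p\leq CL(a)^{b_p}$ for $0\leq a,t\leq T$.\smallskip

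\noindent{\rm(3$\cc$)} If $\eta=\nu$ and $a_0=0$, then $\|m_T\|_p\leq C$ and $\sum_k\E[|m_{(k+1)\delta}-m_{k\delta}|^4]\leq C\delta^{1/4}$.
\end{cor}
\begin{proof}
Part (1$\cc$) follows from Lemma~\ref{lem:R} and the BDG inequality. By It\^o's formula and the inequalities of H\"older and Doob, it improves to
\[
\E[m_{2s}^p]\leq\E[m_s^p]+C\|m_{2s}\|_p^{p-2}\|\mu([s,2s])\|_{p/2}\leq(1+C/L(s))\E[m_s^p].
\]
For (2$\cc$), take $\eta=\delta_x$ and $a_0=a$, so that $m_{a+t}$ has the law of $P_aZ_{0,t}\1(x)$. We have $\|m_{a\vee\vep^2}\|_p\leq C$ because $\vep^2\lv R_\vep\leq C$. Iterate the last display along $s=2^j(a\vee\vep^2)$. The sum of $1/L(s)$ over those $s\leq1$ is at most $C+C\log L(a)$. The remaining steps cost a constant factor, so the exponent $b_p$ does not depend on $T$.

For (3$\cc$), the bound $\nu\leq Cp_1$ and (2$\cc$) give $\|m_T\|_p\leq C$. By the BDG inequality, it remains to bound $\sum_k\E[\mu(I_k)^2]$. Put $J=[0,\sqrt\delta+\delta]$. By Lemma~\ref{lem:2body} (3$\cc$), the terms with $k<\delta^{-1/2}$ sum to at most
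\[
\E[\mu(J)^2]\leq\E[\mu(J)]^{1/2}\E[\mu(J)^3]^{1/2}\leq C\delta^{1/4}.
\]
By Lemma~\ref{lem:R}, the others sum to at most $C\sum_{k\geq\delta^{-1/2}}k^{-3/2}\leq C\delta^{1/4}$.
\end{proof}

We can now specify the constant in the main theorems:
\begin{align}\label{def:alpha0}
b\defeq b_6,\qquad\kappa\defeq6b+2,\qquad\alpha_0\defeq2+\frac1{4\kappa}.
\end{align}

\subsection{Amplification of a microscopic mass}\label{sec:amp}
In this subsection, $\alpha\in(2,3)$, $w$ is a probability measure on a disc $B(x,\vep)$, and
\[
V_t\defeq w(Z_{0,t}\1),\qquad A(t)\defeq\E[(Z_{0,t}\1(0))^\alpha].
\]
We set $V_t=0$ for $t<0$. All bounds are uniform in $w$ and $x$. The function $A(t)$ is increasing, and $A(1)=A$. Jensen's inequality gives $\E[V_t^\alpha]\leq A(t)$.

Let $\wt V_t$ be the part of $V_t$ obtained by restricting \eqref{FK} to paths with
\begin{align}\label{conf}
|W_r-W_0|\leq K(tr)^{1/4}\quad\mbox{for all }r\leq t.
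\end{align}

\begin{lem}\label{lem:conf}
For a universal constant $K$, we have $\|\wt V_t\|_\alpha\geq\frac12\|V_t\|_\alpha$ for all $t>0$.
\end{lem}
\begin{proof}
Let $e$ be a unit vector and $0\leq r<r'\leq t$. Insert the weight $\exp\{\vartheta e\cdot(W_{r'}-W_r)-\vartheta^2(r'-r)/2\}$ into the formula for $V_t$. By the Cameron--Martin theorem, this shifts $W$ by a deterministic path. The shift can be absorbed by a shear of $\xi$, which preserves the law of $\xi$. So the weighted variable has the law of $V_t$. Optimizing over $\vartheta$ shows that the paths with $e\cdot(W_{r'}-W_r)>y$ contribute at most $\e^{-y^2/(2(r'-r))}\|V_t\|_\alpha$ in $L^\alpha(\P)$.

Apply this to the four coordinate directions and all dyadic subintervals of $[0,t]$, with $y=K'\sqrt t\,2^{-j/4}$ at level $j$. The total contribution is at most $\sum_{j\geq0}2^{j+2}\exp\{-K'^22^{j/2}/2\}\|V_t\|_\alpha$, which is below $\frac12\|V_t\|_\alpha$ for large $K'$. By dyadic chaining, the remaining paths satisfy \eqref{conf} with $K$ a universal multiple of $K'$.
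\end{proof}

\begin{lem}\label{lem:amp}
{\rm(1$\cc$)} $A(t)\leq CAL(t)^{1-\alpha}$ for $0\leq t\leq T$. In particular, $A\geq cL(0)$.\smallskip

\noindent{\rm(2$\cc$)} $\E[\wt V_t^\alpha]\geq cA$ for $T/2\leq t\leq T$.\smallskip

\noindent{\rm(3$\cc$)} $\sum_k\E[|V_{(k+1)\delta-r}-V_{k\delta-r}|^\alpha]\leq CAL(\delta)^{1-\alpha}$ for all $r\geq0$ and $0<\delta\leq T$.
\end{lem}
\begin{proof}
(1$\cc$) By monotonicity and Corollary~\ref{cor:mom} (1$\cc$), we may assume $\vep^2\leq t\leq1/8$. Take $w=\delta_0$, and let $\eta$ be the restriction of $wZ_{0,t}$ to $B(0,K\sqrt t)$. Then $\eta(\1)\geq\wt V_t$. Put $S=\eta(Z_{t,t+1/2}\1)$, so that $S\leq V_{t+1/2}$ and $\E[S|\F_t]=\eta(\1)$. For $a\geq t$ we have $\|(\eta P_a)*\varrho_\vep\|^2\geq c\,\eta(\1)^2/a$. Hence Lemma~\ref{lem:2body} (1$\cc$) gives
\[
\E[S^2|\F_t]\geq c\,\mc I_{1/4}(\eta)\geq cL(t)\eta(\1)^2.
\]
By H\"older's inequality,
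\[
\E[S^\alpha|\F_t]\geq\E[S^2|\F_t]^{\alpha-1}\E[S|\F_t]^{2-\alpha}\geq cL(t)^{\alpha-1}\wt V_t^\alpha.
\]
Take expectations and use Lemma~\ref{lem:conf}. The last assertion follows from $A(0)=1$.

(2$\cc$) We have
\[
\|V_t\|_\alpha\geq\|w(P_{\vep^2}Z_{\vep^2,t}\1)\|_\alpha\geq c\|P_{\vep^2/2}Z_{\vep^2,t}\1(x)\|_\alpha\geq c\|Z_{\vep^2/2,t}\1(x)\|_\alpha.
\]
The first inequality averages out the noise before $\vep^2$. The second uses $wP_{\vep^2}\geq cp_{\vep^2/2}(\cdot-x)$. The third is Minkowski's inequality, conditionally on the noise after $\vep^2$, together with $\|\mc E_{\vep^2/2,\vep^2}(W)\|_\alpha\leq C$. Thus $\E[V_t^\alpha]\geq cA(T/4)\geq cA$ by Corollary~\ref{cor:mom} (1$\cc$). Now apply Lemma~\ref{lem:conf}.

(3$\cc$) At most one term has $k\delta-r<0\leq(k+1)\delta-r$, and it is bounded by $A(\delta)$. Consider next the terms with $0\leq k\delta-r\leq\sqrt\delta\vee\delta$. By the BDG inequality and the superadditivity of $x^{\alpha/2}$, they sum to at most $CA(C\sqrt\delta)$. By Lemma~\ref{lem:R} with $p=\alpha$, the remaining terms sum to at most
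\[
CA\sum_{k:\,k\delta-r>\sqrt\delta\vee\delta}\Big(\frac\delta{k\delta-r}\Big)^{1/2+\alpha/4}\leq CA\,\delta^{(\alpha-2)/8}.
\]
Since $L(C\sqrt\delta)\geq cL(\delta)$, the claim follows from (1$\cc$).
\end{proof}

The next lemma shows that weighting the noise by $\wt V_t^\alpha$ does not make a second solution large, unless that solution starts with concentrated mass. Let $r_k\defeq2^{-2^k}$, and let $k_\vep$ be the largest $k$ with $r_k^2\geq\vep$. Then $2^{k_\vep}\asymp L(0)$. For a finite measure $\eta$, set
\[
\mc U(\eta)\defeq\eta(\1)^{1/2}+\sum_{k=1}^{k_\vep}2^{3bk}\sup_y\eta(B(y,r_k))^{1/2}.
\]

\begin{lem}\label{lem:tilt}
For $T/2\leq t\leq T$, $\theta>0$ and every finite measure $\eta$,
\[
\E\big[\wt V_t^\alpha\big(1-\e^{-\theta\eta(Z_{0,t}\1)}\big)\big]\leq CA\,\theta^{1/2}\,\mc U(\eta).
\]
\end{lem}
\begin{proof}
Put $t_k=r_k^8$. Choose $k_0\geq1$ so that $t_{k_0}\leq T/2$ and $(K T^{1/4}+2)r_{k_0}\leq1/4$. For $k_0\leq k\leq k_\vep$, let $\mc H_k$ be generated by the noise outside the cylinder
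\[
O_k=[0,t_k]\times B(x,r_k/4).
\]
Up to time $t_k$, a path that starts in $B(x,\vep)$ and satisfies \eqref{conf} uses only the noise in $O_k$.\medskip

\noindent{\bf Step 1.} We show that
\begin{align}\label{density}
\big\|\E[\wt V_t^\alpha|\mc H_k]\big\|_2\leq CA\,2^{3bk}.
\end{align}
The field $Y=Z_{t_k,t}\1$ is $\mc H_k$-measurable. First drop the restriction \eqref{conf} after time $t_k$. Then integrate over the noise in $O_k$, and finally drop the restriction before $t_k$. This gives $\E[\wt V_t^\alpha|\mc H_k]\leq\Psi(Y)$, where $\Psi(f)=\E[w(Z_{0,t_k}f)^\alpha]$ for deterministic $f\geq0$. With $u_r=wZ_{0,r}$ and its measure $\mu$, the BDG inequality and \eqref{bracket} give
\[
\Psi(f)\leq Cw(P_{t_k}f)^\alpha+C\,\E\Big[\Big(\int_0^{t_k}\!\!\int u^y_r(P_{t_k-r}f)^2\mu(\d r,\d y)\Big)^{\alpha/2}\Big].
\]
By Corollary~\ref{cor:mom} (2$\cc$), $\|P_aY(y)\|_{2\alpha}\leq CL(a)^b$ for all $y$. Minkowski's inequality with respect to the law of $Y$ therefore yields
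\[
\|\Psi(Y)\|_2\leq CL(t_k)^{\alpha b}+C\Big\|\int_0^{t_k}L(t_k-r)^{2b}\mu(\d r)\Big\|_{\alpha/2}^{\alpha/2}.
\]
For $j\geq0$, we have $\|\mu([t_k-2^{-j}t_k,t_k])\|_{\alpha/2}\leq C2^{-j/2}A^{2/\alpha}$. This follows from the BDG inequality for $j=0$, and from Lemma~\ref{lem:R} for $j\geq1$. Also, $L(2^{-j-1}t_k)\leq C(2^k+j)$. Summing over $j$ proves \eqref{density}, since $\alpha<3$ and $A\geq1$.\medskip

\noindent{\bf Step 2.} For $k_0\leq k\leq k_\vep$, let $\Gamma_k$ be the set of paths that visit $B(x,r_k/2)$ by time $t_k$. Let $\Gamma_{k_0-1}$ contain all paths, and let $\Gamma_{k_\vep+1}=\varnothing$. These sets decrease. Hence
\[
\eta(Z_{0,t}\1)=\sum_{k=k_0-1}^{k_\vep}S_k,
\]
where $S_k$ is the contribution of $\Gamma_k\setminus\Gamma_{k+1}$ to \eqref{FK}. We have $\E[S_{k_0-1}]\leq\eta(\1)$. For $k\geq k_0$, Doob's inequality for $W$ gives
\[
\E[S_k]\leq\eta(B(x,r_k))+Cr_k^6\,\eta(\1).
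\]

If $k<k_\vep$, the paths in $S_k$ use no noise in $O_{k+1}$, so $S_k$ is $\mc H_{k+1}$-measurable. By \eqref{density} and the Cauchy--Schwarz inequality,
\[
\E[\wt V_t^\alpha S_k^{1/2}]\leq CA\,2^{3bk}\,\E[S_k]^{1/2}.
\]
This also holds for $k=k_\vep$, because $\|V_t^\alpha\|_2\leq CL(0)^{3b}$. The lemma now follows from the inequality $1-\exp\{-\theta\sum S_k\}\leq\theta^{1/2}\sum S_k^{1/2}$.
\end{proof}

\section{Tail estimates for the jump processes}\label{sec:jump}
We now prove Theorem~\ref{thm:approx}. Here $X$ and $\mu$ belong to the jump process, $Z'$ is a copy of the mollified flow independent of $X$, and $m_t=\nu(Z'_{0,t}\1)$.

\subsection{A duality formula}
Write $\mc R\phi(S,v)\defeq\phi(S+v)-\phi(S)-v\phi'(S)-\frac12v^2\phi''(S)$.

\begin{lem}\label{lem:dual}
Let $\phi\in C^3(\R)$ have bounded second and third derivatives, and let $0\leq s\leq t$. For $0\leq r\leq t$, put
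\[
F_r=Z'_{r,t}\1-\1_{\{r\leq s\}}Z'_{r,s}\1,\qquad S_r=X_r(F_r)-\1_{\{r>s\}}X_s(\1).
\]
Then
\begin{align}\label{dual}
\begin{split}
&\E[\phi(X_t(\1)-X_s(\1))]-\E[\phi(m_t-m_s)]\\
&\qquad=\E\Big[\int_{[0,t]\cap\mc C_n}\int\mu(\d r,\d x)\int\frac{\Pi(\d h)}{h^2}\,\mc R\phi\big(S_r,hX^x_r(F_r)\big)\Big].
\end{split}
\end{align}
\end{lem}
\begin{proof}
The function $r\mapsto\E[\phi(S_r)]$ is continuous, and the left-hand side is its increment over $[0,t]$. Cut $[0,t]$ at $s$ and at the finitely many boundary points of $\mc C_n$. On a piece outside $\mc C_n$, $X$ evolves by a flow with the law of $Z'$. By the flow property, the law of $S_r$ is constant there.

On a piece inside $\mc C_n$, let $S_{r,r'}$ be $S_r$ with $F_r$ replaced by $F_{r'}$. The field $F_{r'}$ solves \eqref{SHE} backward in $r'$. By \eqref{FK} it is smooth in space, and for fixed $\vep$ all moments of it and of its derivatives are bounded uniformly in time and space. Write $\mu(\d r,\d x)=\mu_r(\d x)\d r$. It\^o's formula, applied in each variable with the other process frozen, gives
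\begin{align*}
\partial_{r'}\E[\phi(S_{r,r'})]&=-\E\Big[\phi'(S_{r,r'})X_r(\tfrac12\Delta F_{r'})+\tfrac12\phi''(S_{r,r'})\int X^x_r(F_{r'})^2\mu_r(\d x)\Big],\\
\partial_r\E[\phi(S_{r,r'})]&=-\partial_{r'}\E[\phi(S_{r,r'})]+\E\Big[\int\mu_r(\d x)\int\frac{\Pi(\d h)}{h^2}\mc R\phi\big(S_{r,r'},hX^x_r(F_{r'})\big)\Big].
\end{align*}
These derivatives are finite and continuous. Indeed, $|\mc R\phi(S,v)|\leq Cv^2$, $\mu_r(\R^2)\leq\lv\|R_\vep\|_\infty X_r(\1)^2$, the variable $\sup_{r\leq t}X_r(\1)$ is square integrable, and $X$ has no fixed jump times. Add the two derivatives at $r=r'$ and integrate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx} (1$\cc$)]
Take $\phi(x)=\Phi_y(x^2)$. Then $|\phi''|\leq C$ and $|\phi'''|\leq C/y$, so
\[
\int\frac{\Pi(\d h)}{h^2}|\mc R\phi(S,hv)|\leq Cv^2\int\Big(1\wedge\frac{h|v|}y\Big)\Pi(\d h)\leq Ch_0^{\alpha-2}y^{2-\alpha}|v|^\alpha.
\]
Apply \eqref{dual} with $[s,t]=I_k$ and sum over $k$. Conditionally on $X$, the variable $X^x_r(F_r)$ has the law of $V_{(k+1)\delta-r}-V_{k\delta-r}$ with $w=X^x_r$. Moreover, $h_0^{\alpha-2}\1_{\mc C_n}=g/A$ and $\phi(x)\leq x^4/y^2$. Thus Lemma~\ref{lem:amp} (3$\cc$) and Corollary~\ref{cor:mom} (3$\cc$) give
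\[
\sum_k\E\big[\phi\big(X_{(k+1)\delta}(\1)-X_{k\delta}(\1)\big)\big]\leq Cy^{-2}\delta^{1/4}+Cy^{2-\alpha}L(\delta)^{1-\alpha}\,\E\Big[\int_0^{2T}g(r)\mu(\d r)\Big].
\]
The last expectation is bounded, by Lemma~\ref{lem:2body} (3$\cc$) and \eqref{g}.

Since $\phi^{1/2}$ is comparable to the convex function $x^2/(y+|x|)$, Doob's inequality gives the same bound with suprema over $I_k$. Finally, $\mu(I_k)$ is the bracket of the total mass over $I_k$. The Garsia--Neveu lemma with $\zeta=4\sup_{t\in I_k}|X_t(\1)-X_{k\delta}(\1)|^2$ bounds the remaining terms of \eqref{upper}.
\end{proof}

\subsection{Small-scale mass at the jump times}
From here to the end of Section~\ref{sec:jump}, we assume $2<\alpha<\alpha_0$, with $\alpha_0$ from \eqref{def:alpha0}.

\begin{lem}\label{lem:Palm}
There are $K_1,c>0$ such that $\E\big[\int_0^{T/2}g(r)\1_{\{\mc U(X_r)\leq K_1\}}\mu(\d r)\big]\geq c$.
\end{lem}
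\begin{proof}
Let $\mathbf Q$ be the measure $g(r)\mu(\d r)\d\P$ on $[0,T/2]\times\Omega$. By \eqref{g}, $\int_s^{T/2}g\geq T/8$ for some small constant $s>0$. So Lemma~\ref{lem:2body} (3$\cc$) shows that the total mass of $\mathbf Q$ is bounded below. It suffices to prove that $\mathbf Q(\mc U(X_r)>K_1)\to0$ as $K_1\to\infty$, uniformly in $\vep$.

Fix $k\leq k_\vep$ with $r_k^2\leq T/4$. Put $a=r_k^2$ and $\ell=L(a)\asymp2^k$, and use the mesh $\delta=a/2$. Let $\tau_j$ be the first time $r\in I_j$ at which
\begin{align}\label{bad}
a\|X_rP_a\|^2\geq\ell^{-2\kappa},
\end{align}
with $\tau_j=\infty$ if there is none. Apply Doob's inequality to \eqref{Hilbert} with $t=j\delta+a$. By Lemma~\ref{lem:2body} (3$\cc$), this gives $\E[\sup_{r\in I_j}\|X_rP_a\|^2]\leq C\ell$. Summing over the intervals that meet $[0,T/2]$, we obtain
\[
\sum_j\P(\tau_j<\infty)\leq C\ell^{2\kappa+1}.
\]
Now apply Lemma~\ref{lem:2body} (2$\cc$) at $\tau_j$, using the strong Markov property. Then use $x\leq y^2+2\Phi_y(x)$ and \eqref{upper}. For every $y>0$,
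\begin{align*}
\mathbf Q(\eqref{bad}\mbox{ holds})&\leq C\ell^{1/2}\sum_j\E[\mu(I_j\cup I_{j+1}\cup I_{j+2});\tau_j<\infty]\\
&\leq C\ell^{1/2}\big(y^2\ell^{2\kappa+1}+y^{2-\alpha}\ell^{1-\alpha}+y^{-2}a^{1/4}\big).
\end{align*}
Choose $y=\ell^{-\kappa-1}$. Since $\kappa(\alpha-2)\leq1/4$, the right-hand side is at most $C\ell^{-1/4}\leq C2^{-k/4}$. When \eqref{bad} fails,
\[
\sup_yX_r(B(y,r_k))\leq Ca^{1/2}\|X_rP_a\|\leq C2^{-\kappa k},
\]
and the $k$-th term of $\mc U(X_r)$ is at most $C2^{-k}$. So, for large $k_1$, the terms with $k\geq k_1$ sum to at most $C$ outside a set of $\mathbf Q$-measure $C2^{-k_1/4}$.

The remaining terms of $\mc U(X_r)$ are at most a constant, depending on $k_1$, times $X_r(\1)^{1/2}$. Applying Lemma~\ref{lem:2body} (2$\cc$) at the first time the mass exceeds $y$ gives
\[
\mathbf Q(X_r(\1)>y)\leq C\,\E\Big[\mu([0,2T]);\ \sup_{r\leq T}X_r(\1)>y\Big].
\]
By \eqref{upper}, the variables $\mu([0,2T])$ are uniformly integrable. The event has probability at most $\nu(\1)/y$. So the right-hand side tends to zero as $y\to\infty$, uniformly in $\vep$.
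\end{proof}

\subsection{The lower bound}
\begin{proof}[Proof of Theorem~\ref{thm:approx} (2$\cc$)]
Let $0<\theta\leq1$. Apply \eqref{dual} with $s=0$, $t=T$ and $\phi(x)=\psi(\theta(x+\nu(\1)))$, extended suitably to $x<-\nu(\1)$. For $r>0$, a direct computation gives
\[
\mc R\phi(S_r,v)=\e^{-\theta X_r(Z'_{r,T}\1)}\psi(\theta v)\geq0,\qquad v\geq0.
\]
Since $\psi(x)\geq cx^2$ for $x\geq1$, for $0<v\leq1/h_0$ we have
\[
\int\frac{\Pi(\d h)}{h^2}\psi(\theta hv)\geq c\,\theta^2v^2\,\Pi\big(((\theta v)^{-1},\infty)\big)=c\,h_0^{\alpha-2}\theta^\alpha v^\alpha.
\]
Put $V=X^x_r(Z'_{r,T}\1)$, and let $\wt V$ be its restricted version from Section~\ref{sec:amp}. Write $\E'$ for expectation over $Z'$ alone. Discarding nonnegative terms in \eqref{dual}, we get
\begin{align}\label{lower1}
\E[\psi(\theta X_T(\1))]\geq\frac{c\,\theta^\alpha}A\,\E\Big[\int_0^{T/2}\!\!\int g(r)\,\E'\big[\wt V^\alpha\e^{-\theta X_r(Z'_{r,T}\1)};h_0V\leq1\big]\mu(\d r,\d x)\Big].
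\end{align}

By \eqref{def:Pi}, \eqref{def:alpha0} and Lemma~\ref{lem:amp} (1$\cc$), $h_0\leq CL(0)^{-1/(2(\alpha-2))}\leq CL(0)^{-2\kappa}$. Hence Corollary~\ref{cor:mom} (2$\cc$) gives
\[
\E'[V^\alpha;h_0V>1]\leq h_0\E'[V^{\alpha+1}]\leq CL(0)^{4b-2\kappa}\xrightarrow[\vep\to0]{}0.
\]
By Lemma~\ref{lem:amp} (2$\cc$) and Lemma~\ref{lem:tilt}, the inner expectation in \eqref{lower1} is therefore at least
\[
cA-CA\,\theta^{1/2}\,\mc U(X_r)-o(1),
\]
where $o(1)$ is deterministic and does not depend on $\theta$. Recall that $A\geq1$. For a small constant $\theta_0$, all $\theta\leq\theta_0$ and all small $\vep$, this is at least $cA/2$ on $\{\mc U(X_r)\leq K_1\}$. Lemma~\ref{lem:Palm} now gives \eqref{lower}.
\end{proof}

\section{Semimartingale characteristics of the limits}\label{sec:limit}
In this section we prove Proposition~\ref{prop:limit}. We restore the superscripts $\vep$. In statements about limits, $L(t)$ means $1+\log^+t^{-1}$.

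\subsection{Tightness and second moments}\label{sec:tight}
\noindent{\bf Tightness.} Fix $y>0$. By \eqref{upper}, the probability that some $\mu^\vep(I_k)$ exceeds $y^2$ tends to zero as $\vep\to0$ and then $\delta\to0$. So does the probability that $X^\vep$ has a jump of mass greater than $2y$ before $T$. Thus the processes $\mu^\vep([0,\cdot])$ are $C$-tight, and the jumps of $X^\vep$ vanish. Taking $\delta=T$ and $y\to\infty$ in \eqref{upper} shows that $\sup_{t\leq T}X^\vep_t(\1)^2$ and $\mu^\vep([0,T])$ are uniformly integrable.

By \eqref{bracket} and \cite[Theorem~VI.4.13]{JS}, the processes $X^\vep(f)$ are $C$-tight for $f\in C_b^2$. Compact containment follows from the maximal inequality for the nonnegative martingale $X^\vep_t(P_{T-t}(1+|\cdot|^2))$. Hence $X^\vep$ is $C$-tight as a process of finite measures \cite[Theorem~II.4.1]{Per}. Using (K2), choose a sequence along which $(X^\vep,\mu^\vep,Z^\vep)$ converges in law to $(X,\mu,Z)$, with the vague topology for $\mu^\vep$. Let $\{\F_t\}$ be the usual augmentation of the filtration of this triple. Lemma~\ref{lem:2body} (3$\cc$), \eqref{upper} and Fatou's lemma give
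\begin{align}\label{limitbounds}
\E[\mu(\d t)]\leq C\d t\ \mbox{ on }[0,T],\qquad\sum_k\E[\Phi_y(\mu(I_k))]\leq C\big(y^{2-\alpha}L(\delta)^{1-\alpha}+y^{-2}\delta^{1/4}\big).
\end{align}

\noindent{\bf Condition (M1).} For $f\in C_c^\infty$, the bracket \eqref{bracket} differs from $\int_0^t\!\int f^2\d\mu^\vep$ by at most $C\vep\mu^\vep([0,t])$. Uniform integrability therefore gives (M1). As usual, (M1) implies the mild form
\begin{align}\label{mild}
X_t(f)=X_s(P_{t-s}f)+\int_s^t\!\!\int P_{t-r}f(x)M(\d r,\d x)
\end{align}
for bounded Borel $f$. In particular, \eqref{Hilbert} holds for the limit.\medskip

\noindent{\bf Condition (M2).} The measure $\E[(X^\vep_s)^{\otimes2}]$ has density $Q^\vep_s\nu^{\otimes2}$. By (K1) and uniform integrability, $\E[X_s^{\otimes2}]$ has density $Q_s\nu^{\otimes2}$. Consequently,
\begin{align}\label{L2}
\E[(X^\vep_s)^{\otimes2}(|F|)]+\E[X_s^{\otimes2}(|F|)]\leq C\|F\|_{L^2(\R^4)}.
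\end{align}
Test \eqref{2mom}, with $F=f^{\otimes2}$, against a bounded continuous functional of the past. By (K1) and \eqref{L2}, we may replace $Q^\vep_{t-s}f^{\otimes2}$ by a function in $C_c(\R^4)$ close to $Q_{t-s}f^{\otimes2}$ in $L^2$. Pass to the limit and then remove the approximation. This proves (M2) for the natural filtration. The same approximation shows that the right-hand side of (M2) is continuous in $s$ in $L^1(\P)$. So (M2) holds for $\{\F_t\}$.\medskip

\noindent{\bf Theorem~\ref{thm:main} (2$\cc$).} The independence of $Z_{s,\cdot}$ from $\F_s$ passes to the limit. So does the martingale property of $r\mapsto\eta Z_{s,r}(P_{t-r}f)$ for $\eta,f\in C_c$. If $[s,t]\cap\mc C=\varnothing$, then $[s,t]\cap\mc C_n=\varnothing$ for large $n$, by compactness. In that case $X^\vep_t=X^\vep_sZ^\vep_{s,t}$, and
\[
\E\big[\big(X^\vep_t(f)-(X^\vep_sP_a)Z^\vep_{s,t}(f)\big)^2\big]=\big\langle Q^\vep_s\nu^{\otimes2},(1-P_a)^{\otimes2}Q^\vep_{t-s}f^{\otimes2}\big\rangle.
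\]
The variable inside the square converges in law to its analogue for $(X,Z)$. Indeed, $X^\vep_sP_a$ converges uniformly, and first moments show that distant starting points contribute little. Apply Fatou's lemma and (K1), and then let $a\to0$.\medskip

By Corollary~\ref{cor:mom} (3$\cc$), the bound \eqref{upper} also holds for $\nu Z^\vep_{0,t}$. Hence (M1), (M2) and \eqref{limitbounds} also hold for the process $\nu Z_{0,t}$.

\subsection{Stochastic integral representations}\label{sec:rep}
This subsection uses only (M1), (M2) and \eqref{limitbounds}, so it applies both to $X$ and to $\nu Z_{0,\cdot}$. By linearity, we may assume $f\geq0$ in (M3). Put
\[
G^t_s\defeq X_s^{\otimes2}(D^f_{s,t}),\qquad s<t.
\]

\begin{lem}\label{lem:pot}
For $s<T$, we have $\E[\int_s^T\!\int f\d\mu\,|\F_s]=\int_s^TG^t_s\d t$.
\end{lem}
\begin{proof}
Fix $E\in\F_s$. Consider the two measures $\E[\mu(\d r,\d x);E]$ and $\E[X_s^{\otimes2}(D_{r-s}(x;\cdot));E]\d r\d x$ on $(s,T]\times\R^2$. By polarization and a monotone class argument, (M2) extends to $X_t(\varphi)X_t(\1)$ for bounded $\varphi$. Comparing \eqref{mild} with \eqref{def:Q} shows that the two measures are finite and agree on the functions $\1_{(s,t]}(r)P_{t-r}\varphi(x)$. By subtraction, they agree on $\1_{(t',t]}(r)P_{t-r}\varphi(x)$. Sums of these functions approximate every continuous compactly supported function uniformly. So the measures are equal.
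\end{proof}

\begin{lem}\label{lem:rep}
Let $f_0\geq0$ be bounded and Borel. Let $\chi\geq0$ be a Borel function on $[0,T)\times\R^2$ such that $\sup_y\chi(u,y)$ is integrable on $[0,T)$ and bounded on compact subintervals. Put
\begin{align*}
\mc K_s(z_1,z_2)&=\int_s^T\!\!\int\chi(u,y)p_{u-s}(y-z_1)p_{u-s}(y-z_2)\d y\d u,\\
N_s&=\int_0^s\!\!\int f_0\d\mu+X_s^{\otimes2}(\mc K_s).
\end{align*}
Suppose that $N$ is a martingale on the dyadic rationals in $[0,T)$. Then for these times,
\begin{align}\label{rep}
N_s=N_0+2\int_0^s\!\!\int X_r(\mc K_r(x,\cdot))M(\d r,\d x).
\end{align}
Moreover, the stochastic integral exists on $[0,T]$.
\end{lem}
\begin{proof}
Fix a dyadic $s<T$ and a small mesh $\delta=2^{-j}$. Write $t_k=k\delta$ and $\ell=L(\delta)$. In this proof, sums are over $0\leq k<s/\delta$. For $r\in[t_k,t_{k+1})$, define $\mc K^\delta_r$ by restricting the integral in $\mc K_r$ to $u\geq t_{k+2}$. Then $\mc K^\delta\leq C\ell$, and $\mc K^\delta$ increases to $\mc K$ as $j\to\infty$. Let $J^\delta$ be the last term of \eqref{rep} with $\mc K^\delta$ in place of $\mc K$. It is a martingale, since $\langle J^\delta\rangle_s^{1/2}\leq C\ell\sup_{r\leq s}X_r(\1)\mu([0,s])^{1/2}$ is integrable.

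Apply It\^o's formula to $X_rP_{u-r}(y)^2$ for $r\in I_k$, and integrate against $\chi(u,y)$ over $u\geq t_{k+2}$ and $y$. This shows that the increment of $N-J^\delta$ over $I_k$ is an $\F_{t_k}$-measurable term plus
\[
\zeta_k=\int_{I_k}\int\big(f_0(r,x)+\mc K^\delta_r(x,x)\big)\mu(\d r,\d x)+\int_0^\delta\!\!\int\chi(t_{k+1}+a,y)X_{t_{k+1}}P_a(y)^2\d y\d a.
\]
The increment has conditional mean zero. Therefore,
\begin{gather}
N_s-N_0-J^\delta_s=\sum_k\big(\zeta_k-\E[\zeta_k|\F_{t_k}]\big),\label{rep1}\\
0\leq\zeta_k\leq C\ell\mu(I_k)+C\int_0^\delta\|X_{t_{k+1}}P_a\|^2\d a.\label{rep2}
\end{gather}

We claim that $\Sigma_\delta\defeq\sum_k\E[\Phi_1(\zeta_k)]\to0$. By \eqref{Hilbert} and \eqref{limitbounds}, $\E[\|X_tP_a\|^2]\leq CL(a)$. So the range $a<\delta^2$ in \eqref{rep2} contributes at most $C\delta\ell$ to $\Sigma_\delta$. The integral over $\delta^2\leq a\leq\delta$ is the squared norm of the terminal value of a martingale in $L^2([\delta^2,\delta]\times\R^2)$. Its initial squared norm is at most $C\delta$. By \eqref{Hilbert}, its quadratic variation is at most
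\[
\ell\mu(I_k)+\sum_{i=1}^k\mu(I_{k-i})/i.
\]
The weights $\ell$ and $1/i$, for $i\leq s/\delta$, add up to at most $C\ell$. The BDG inequality and the convexity of $\Phi_1$ thus give
\[
\Sigma_\delta\leq C\delta\ell+C\sum_k\E[\Phi_1(\ell\mu(I_k))].
\]
Since $\Phi_1(\ell x)=\ell\,\Phi_y(x)$ for $y=\ell^{-1/2}$, the bound \eqref{limitbounds} yields
\[
\Sigma_\delta\leq C\big(\delta\ell+\ell^{1-\alpha/2}+\ell^2\delta^{1/4}\big).
\]
This tends to zero because $\alpha>2$.

Split each $\zeta_k$ according to whether it exceeds $1$. Estimating the small parts in $L^2$ and the large parts in $L^1$ shows that \eqref{rep1} has $L^1$-norm at most $C(\Sigma_\delta^{1/2}+\Sigma_\delta)$. Thus $J^\delta_s\to N_s-N_0$ in $L^1$. Since the $J^\delta$ are continuous martingales, $\langle J^\delta-J^{\delta'}\rangle_s\to0$ in probability. So the integrands converge in $L^2(\mu)$, in probability, and their limit is their increasing pointwise limit. This proves \eqref{rep}.

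The right-hand side of \eqref{rep} is a nonnegative continuous local martingale on $[0,T)$. It converges as $s\uparrow T$, so its total quadratic variation is finite.
\end{proof}

We apply Lemma~\ref{lem:rep} twice. First take $f_0=f$ and
\[
\chi(u,y)=\int_u^T\s(t-u)P_{(t-u)/2}f(t,\cdot)(y)\d t.
\]
Then $\mc K_s=\int_s^TD^f_{s,t}\d t$, and Lemma~\ref{lem:pot} gives $N_s=\E[\int_0^T\!\int f\d\mu\,|\F_s]$. Letting $s\uparrow T$ proves (M3) with the $\d t$-integral inside.

Next, Lemma~\ref{lem:pot} and Fubini's theorem show that $G^t$ is a martingale on the dyadic rationals for almost every $t$. Take $T=t$, $f_0=0$ and $\chi(u,y)=\s(t-u)P_{(t-u)/2}f(t,\cdot)(y)$. We obtain
\begin{align}\label{Grep}
G^t_{t-}=\nu^{\otimes2}(D^f_{0,t})+2\int_0^t\!\!\int X_s\big(D^f_{s,t}(x,\cdot)\big)M(\d s,\d x),
\end{align}
where $G^t_{t-}$ is the limit of $G^t_s$ along dyadic $s\uparrow t$.

\subsection{Absolute continuity and the covariation formulas}
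\begin{lem}\label{lem:ac}
For $Y_t=\nu Z_{0,t}$, the measure $\mu(\d t)$ is almost surely absolutely continuous.
\end{lem}
\begin{proof}
Since $\nu$ is bounded, time reversal in \eqref{FK}, Corollary~\ref{cor:mom} (2$\cc$) and Fatou's lemma give $\|Y_tP_a(x)\|_p\leq CL(a)^{b_p}$. We first deduce that
\[
\Xi\defeq\sup\{a^{1/8}Y_rP_a(x);\ r\leq T,\ 0<a\leq2T,\ x\in\R^2\}\in L^2(\P).
\]
Let $a\leq2T$, $r\in[t-a,t]$ and $a'\in[a,2a]$. Comparing Gaussian kernels gives $Y_rP_{a'}(x)\leq CY_rP_{t+4a-r}(x')$ whenever $|x-x'|\leq\sqrt a$. The right-hand side is a martingale in $r$. By Doob's inequality, the $p$-th moment of the supremum over these $r,a'$ and all $x$ is at most
\[
\frac Ca\int\E[Y_tP_{4a}(x')^p]\d x'\leq\frac Ca\int\nu P_{t+4a}(x')^{1/2}\,\E[Y_tP_{4a}(x')^{2p-1}]^{1/2}\d x'\leq\frac{CL(a)^C}a.
\]
Multiply by $a^{p/8}$, and sum over $C/a$ time intervals and over dyadic $a$. With $p=17$, this gives $\E[\Xi^{17}]<\infty$.

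Now take $f=1$. The integrand in \eqref{Grep} is
\[
\int_0^{t-s}\s(t-s-a)Y_sP_{2a}(x)\d a\leq C\,\Xi\,(t-s)^{-1/8}.
\]
By \eqref{limitbounds} and the Cauchy--Schwarz inequality, $\E[\langle G^t\rangle_t^{1/2}]<\infty$. So $G^t_s=\E[G^t_{t-}|\F_s]$ for dyadic $s<t$. By Lemma~\ref{lem:pot}, $\mu([0,t])-\int_0^tG^r_{r-}\d r$ is then a continuous martingale of finite variation. Hence it vanishes.
\end{proof}

\begin{proof}[End of the proof of Proposition~\ref{prop:limit}]
It remains to prove Theorem~\ref{thm:main} (3$\cc$), \eqref{Chen} and (M4).\medskip

\noindent{\bf Step 1.} Let $[s,t]\cap\mc C=\varnothing$, and let $\varphi\in C_c$ be nonnegative and nonzero. By Theorem~\ref{thm:main} (2$\cc$), the martingale $X_r(P_{t-r}\varphi)$, $s\leq r\leq t$, is an $L^2$-limit of martingales $\eta Z_{s,r}(P_{t-r}\varphi)$. Here $\eta$ is $X_sP_a$ times a continuous cutoff with compact support. Conditionally on $\F_s$, Lemma~\ref{lem:ac} shows that these martingales have absolutely continuous quadratic variations.

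By the Kunita--Watanabe inequality, $L^2$-convergence of martingales implies convergence of their quadratic variations in expected total variation. So $\int P_{t-r}\varphi(x)^2\mu(\d r,\d x)$ is absolutely continuous in $r$. Since $P_{t-r}\varphi>0$ for $r<t$, the measure $\mu(\d r)$ is absolutely continuous on $[s,t)$. Countably many such intervals cover the complement of $\mc C$, and $\E[\mu(\mc C)]=0$ by \eqref{limitbounds}. This proves Theorem~\ref{thm:main} (3$\cc$).\medskip

\noindent{\bf Step 2.} By Step~1, $t\mapsto\int_0^t\!\int f\d\mu$ is the integral of its left derivative $\dot\mu_t$, which is $\F_{t-}$-measurable. Lemma~\ref{lem:pot} gives $\E[\dot\mu_t|\F_s]=G^t_s$ for almost every $t$ and all dyadic $s<t$. By martingale convergence, $\dot\mu_t=G^t_{t-}$. Integrating \eqref{Grep} in $t$ proves \eqref{Chen}.\medskip

\noindent{\bf Step 3.} By \eqref{mild}, It\^o's formula and the identity $p_a^2=p_{a/2}/(4\pi a)$,
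\begin{align*}
\int_0^t\!\!\int f(y)^2X_sP_a(y)^2\d y\d s&=O(1)+\int_0^t\!\!\int\Big(\int_a^{t-r+a}\frac{P_{v/2}(f^2)(x)}{4\pi v}\d v\Big)\mu(\d r,\d x)\\
&\quad+\int_0^t\!\!\int k_a(r,x)M(\d r,\d x),
\end{align*}
where $|k_a(r,x)|\leq C\int_a^{t+a}X_rP_{2v}(x)\d v$. Multiply by $4\pi/\log a^{-1}$. The integral against $\mu$ converges to $\int_0^t\!\int f^2\d\mu$ by bounded convergence.

The ratio $k_a/\log a^{-1}$ is bounded by $C\sup_{r\leq t}X_r(\1)$. It tends to zero whenever $X_r$ has no atoms. For each $r$, this holds almost surely by \eqref{L2}. By Step~1, it therefore holds for $\mu$-almost every $r$. So the stochastic integral tends to zero in probability. This proves the limit in (M4) for fixed $t$. It is locally uniform because both sides are increasing in $t$ and the limit is continuous.
\end{proof}

\end{document}
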